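# Maximum coverage by deeply curved elastic shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** What shape does a thin shell take when laid flat on a liquid? It is expected to cover as much of the surface as it can without stretching, but this principle has been derived and solved only after linearizing about a shallow shell. We remove the linearization. A geometrically nonlinear energy Γ-converges to the full, non-convex coverage problem. We solve that problem when the Gauss curvature $K$ has one sign, provided an associated planar figure does not overlap itself. Every 1-Lipschitz map from a Riemannian disc $S$ to the plane has image area at most $\int_S(1+\frac12K d_{\partial S}^2)$. For $K\le0$, an explicit development along the cut locus is the only map attaining this bound. For $K\ge0$, a hidden convexity makes the optimal outline unique, and the shell is taut along the Delaunay chords of the region it encloses. Overlap never occurs for convex shells with $K\geq0$, or for convex hyperbolic shells of area less than $\pi$. We also prove Tobasco's uniqueness conjecture for shallow, negatively curved shells.

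## 1 Introduction

A curved elastic shell laid on water is pulled flat. It cannot flatten isometrically, so it wrinkles or folds [2]. When the shell is very thin these patterns cost little, and what remains is geometry: among all length-shortening maps to the plane, the shell should select one that leaves the least liquid exposed. Area principles of this kind were proposed in [16, 17, 23].

Tobasco [21] made the principle rigorous for shallow shells. Starting from a von Kármán-type energy, he derived a linearized coverage problem. That problem is convex, and he solved its dual for curvature of one sign. The dual solution picks out *stable lines* along which the wrinkles must run, in agreement with experiments [22]. Both [21] and [22] leave open the case of shells that are not shallow, and we know of no later solution. The obstacle is that area is an indefinite quadratic functional, so the true problem is not convex. Moreover, the stress that should certify a solution lives on the flattened shape, which is itself unknown.

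This paper derives the nonlinear problem and finds its global maximizers. The two signs of curvature need different methods. For negative curvature we prove a sharp area inequality by sweeping discs along the cut locus. For positive curvature we show that a semidefinite relaxation is exact. The results contain no small slope parameter, and they show effects that the linear theory misses.

Several ideas are borrowed. Gorbovickis [8] used central sets to bound the area of unions of discs. The recovery sequences combine origami approximation, brought into elasticity by Conti and Maggi [4], with Kuiper's corrugations [12]. Positive semidefinite stresses as certificates go back to Connelly [3], and we use the cotangent formula [19] and the splitting of chordal matrices [1]. Lemma 4.1 adapts the stretch locus argument of Guéritaud and Kassel [9].

### 1.1 Preliminaries

#### 1.1.1 Floating shells of finite curvature

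A *shell* is a smooth, compact, oriented Riemannian disc $(S,g)$. Its boundary may have finitely many corners, with angles in $(0,\pi)$. We write $K$ for the Gauss curvature, $\kappa$ for the geodesic curvature of $\partial S$, $d$ for the intrinsic distance, and $r=d(\cdot,\partial S)$. The shell is *convex* if $\kappa\ge0$. The *turning* of a boundary arc is the integral of $\kappa$ plus the exterior angles on it. A map is *short* if it is 1-Lipschitz.

The *outline* of $\Phi:S\to\mathbb C$ is the curve $\Phi|_{\partial S}$. Let $N_\Phi$ be its winding number, and define the *covered area* and *signed area*
$$\mathcal C(\Phi)=\int_{\mathbb C}\big(1-|1-N_\Phi|\big),\qquad \mathcal A(\Phi)=\int_{\mathbb C}N_\Phi=\int_S\det d\Phi .$$
A liquid–vapor interface running from the shell's edge to infinity passes over $z$ at least $|1-N_\Phi(z)|$ times. Thus $\mathcal C$ is the amount of interface that the shell removes. Clearly
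$$\mathcal C(\Phi)\le\min\{\mathcal A(\Phi),|\Phi(S)|\},\tag{1.1}$$
and all three quantities agree for orientation-preserving embeddings.

For $y=(\Phi,w)\in W^{2,2}(S;\mathbb C\times\mathbb R)$ put $\varepsilon=\frac12(dy^Tdy-g)$ and
$$E(y)=\frac12\int_S|\varepsilon|^2+\frac b2\int_S|II_y-II_0|^2+\frac k2\int_Sw^2+\gamma\big(|S|-\mathcal C(\Phi)\big).$$
Set $E=\infty$ for other $y$. Here $II_0$ is the bounded reference second fundamental form, and $II_y$ is the component of $\nabla dy$ along a unit normal to the range of $dy$. We use only that the bending density lies between $0$ and $C(1+|\nabla dy|^2)$. This energy is a geometrically nonlinear version of the one in [21]. As there and in [4], self-intersection is not penalized. With $\gamma_{\rm eff}=2\sqrt{bk}+\gamma$, we consider limits in which
$$\frac bk,\ \frac\gamma k,\ \gamma_{\rm eff}\to0,\qquad \Big(\frac bk\Big)^{1/8}\ll\gamma_{\rm eff},\qquad \frac{\gamma}{\gamma_{\rm eff}}\to\theta\in[0,1].\tag{1.2}$$
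Up to subsequences, this includes the regime of [21].

#### 1.1.2 Rays and Delaunay chords

Parametrize $\partial S$ positively by arclength $s\in[0,L]$, with $s=0$ not a corner. The *ray* $t\mapsto X(s,t)$ is the inward normal geodesic, followed up to the last time $\rho(s)$ at which $r=t$. In these coordinates $g=dt^2+J^2ds^2$. Let
$$\bar J(s,t)=J(s,\rho(s))+(t-\rho(s))J_t(s,\rho(s))$$
be the tangent line to $J(s,\cdot)$ at the end of the ray. The Jacobi equation gives
$$\bar J(s,0)=1+\int_0^{\rho(s)}tKJ\,dt.\tag{1.3}$$
In Section 3.2 we construct the *development* $\Phi_-:S\to\mathbb C$. It sends rays isometrically to segments and induces the metric $dt^2+\bar J^2ds^2$.

For a Jordan domain $D$, let $\varphi_D$ be the supremum of the affine functions lying below $\frac12|z|^2$ outside $D$. On $D$ it is the convex envelope of its boundary values [21]. A *chord* is an open segment in $D$ with ends on $\partial D$. It is a *Delaunay chord* if $\varphi_D$ is affine along it but is not affine near any of its points. Such chords join points at which an inscribed disc touches $\partial D$. If $\varphi_D$ is affine along two chords that cross, a supporting plane shows that it is affine near the crossing.

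### 1.2 Statement and discussion of results

#### 1.2.1 The limiting area problem

**Theorem 1.1.** *Under (1.2), the energies $E/\gamma_{\rm eff}$ are equi-coercive modulo horizontal translations. They Γ-converge, for uniform convergence, to the functional equal to $\theta(|S|-\mathcal C(\Phi))$ if $y=(\Phi,0)$ with $\Phi$ short, and to $\infty$ otherwise.*

For $\theta>0$, the limits of almost minimizers are therefore exactly the solutions of
$$\max\{\mathcal C(\Phi):\Phi:S\to\mathbb C\text{ is short}\}.\tag{1.4}$$
If the limit preserves length in a direction field $\xi$, then $dy(\xi)$ converges strongly in $L^2$, because $|dy(\xi)|^2\to1$ in $L^1$. So there are no oscillations along $\xi$. This is the meaning of stable lines here.

The coefficient in the limit is $\gamma$, whereas the shallow theory gives $\gamma+2\sqrt{bk}$. The bending-induced tension of [5, 21] drops out because flat folds absorb length more cheaply than wrinkles do.

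#### 1.2.2 Negatively curved shells

**Theorem 1.2.** *(a) For every shell and every short $\Phi:S\to\mathbb C$,*
$$|\Phi(S)|\le F(S):=\int_S\Big(1+\frac12Kr^2\Big).\tag{1.5}$$
*(b) Suppose $K\le0$ and $\bar J(\cdot,0)>0$. Then $\Phi_-$ is short. If it is injective on the interior of $S$, equality holds in (1.5) exactly for the compositions of $\Phi_-$ with isometries of the plane. In that case $\Phi_-$ is the unique solution of (1.4) up to rigid motion.*

Thus the lost area is $\frac12\int|K|r^2$, and the shallow formula of [21] is exact once it is written intrinsically. The stable lines are the geodesics of quickest exit. The hypotheses of (b) hold for every convex region of the hyperbolic plane with area less than $\pi$, and so for every hyperbolic triangle (Example 6.1).

#### 1.2.3 Positively curved shells

Suppose the outline of $\Phi$ is a Jordan curve. A chord with ends $\Phi(x),\Phi(x')$, where $x,x'\in\partial S$, is *taut* if its length is $d(x,x')$. A *stable line* is a geodesic through the interior of $S$, with ends $x,x'\in\partial S$, whose length is $|\Phi(x)-\Phi(x')|$. Each taut chord is the isometric image of a stable line.

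**Theorem 1.3.** *Suppose $K\ge0$.*

*(a) Some short map $\Phi_+$ maximizes $\mathcal A$, preserves the length of $\partial S$, and has an outline that turns on each arc at least as much as $\partial S$ does. If $S$ is convex, this outline bounds a convex domain.*

*(b) If this outline bounds a Jordan domain $D$, the solutions of (1.4) are exactly the short maps with the same outline, up to rigid motion. Every Delaunay chord of $D$ is taut.*

*(c) Conversely, let a short map send $\partial S$ by arclength onto the positively oriented boundary of a convex or $C^1$ Jordan domain. If all Delaunay chords of that domain are taut, the map solves (1.4).*

*(d) In case (b), fix the outline and suppose $K>0$. The stable lines are disjoint, and all solutions agree on them. The rest of the interior of $S$ is an open set $U$, and some solution has local Lipschitz constant less than one throughout $U$.*

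For convex shells, (a)–(c) characterize the optimal outline completely. Part (d) divides the shell into an ordered and a disordered part: on any compact subset of $U$, every small enough $C^1$ perturbation of that solution is again a solution.

The chords belong to the flattened shape, not to the reference one, and this changes the patterns. In the shallow theory every non-circular ellipse is completely ordered [21]. At finite curvature, a whole neighborhood of a round cap flattens to exact discs and has no stable lines (Example 6.3).

#### 1.2.4 Uniqueness for shallow shells

Our last result settles Conjecture 6.1 of [21]. Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected Lipschitz domain, and let $p\in W^{2,2}(\Omega)$. The defect measures of [21] solve
$$\min\Big\{\operatorname{tr}\mu(\Omega):\ \mu\in\mathcal M_+(\Omega;\mathrm{Sym}_2),\ -\tfrac12\operatorname{curl}\operatorname{curl}\mu=\det\nabla\nabla p\Big\}.\tag{1.6}$$

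**Theorem 1.4.** *Suppose $\det\nabla\nabla p\le0$ a.e. and the paths of quickest exit from $\Omega$ do not meet at $\partial\Omega$. Then (1.6) has exactly one solution, namely $\lambda\nabla^\perp d_{\partial\Omega}\otimes\nabla^\perp d_{\partial\Omega}\,dx$ as given by (5.1). If $\varrho$ is the density of area along these paths, then $-\frac1{2\varrho}(\varrho\lambda)''=\det\nabla\nabla p$ on almost every maximal path, with zero Cauchy data at its inner end.*

No regularity of the medial axis is assumed.

#### 1.2.5 Open questions

We do not solve (1.4) when $K$ changes sign, or when the maps $\Phi_\pm$ fail the overlap conditions above. Nor do we claim that the exponent in (1.2) is optimal. For $K\ge0$, maximizing $|\Phi(S)|$ is a different problem from (1.4): a long tube closed at one end, flattened sideways, extends far beyond its outline.

### 1.3 Outline of the paper

Sections 2–5 prove Theorems 1.1–1.4 in order and can be read independently. Section 6 contains examples.

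### 1.4 Notation

We write $|\cdot|$ for area and for Euclidean norms, and $\mathcal H^1$ for length. A dot is the real inner product, also on $\mathbb C$. Rigid motions preserve orientation. The operator $\nabla^\perp\nabla^\perp=\operatorname{cof}\nabla\nabla$ is adjoint to $\operatorname{curl}\operatorname{curl}$, and $e(v)$ is the symmetrized gradient.

## 2 Lower bounds and the pleated wrinkling construction

This section proves Theorem 1.1. The curvature is arbitrary.

### 2.1 Compactness and the lower bound

Since $\det d\Phi\le\frac12|dy|^2=1+\operatorname{tr}\varepsilon$, (1.1) gives
$$E\ge\tfrac12\|\varepsilon\|_{L^2}^2-C\gamma\|\varepsilon\|_{L^2}+\tfrac k2\|w\|_{L^2}^2 .$$
If $E\le C\gamma_{\rm eff}$ along a sequence, then $\varepsilon\to0$ and $w\to0$ in $L^2$. After translation, a subsequence converges weakly in $W^{1,4}$, hence uniformly, to some $(\Phi,0)$. By convexity $d\Phi^Td\Phi\le g$, so $\Phi$ is short.

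The winding numbers converge off the null set $\Phi(\partial S)$ and have uniformly bounded supports. The integrand of $\mathcal C$ is at most one. Fatou's lemma gives $\limsup\mathcal C\le\mathcal C(\Phi)$, which is the lower bound.

### 2.2 Recovery sequences

The functional $\mathcal C$ is continuous under uniform convergence of outlines of bounded length, because the linear homotopy between them sweeps out little area. Fix a short map $\Phi$ and a small $\delta>0$. Below, $C$ depends only on $S$, while $O(\cdot)$ may depend on $\Phi$ and $\delta$.

*Step 1: fold the shell flat.* Approximate $\Phi$ by a smooth map whose induced metric is at most $(1-3\delta)g$. Subdivide a smooth triangulation of $S$ finely and regularly. Give each triangle the flat metric whose edge lengths are $(1-\frac32\delta)^{1/2}$ times their $g$-lengths. The resulting polyhedral metric $g'$ satisfies $\delta g\le g-g'\le2\delta g$, and the piecewise linear interpolant of the smooth map is short for $g'$.

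By Akopyan's theorem [18], a piecewise linear short map from a polyhedral surface to the plane is a uniform limit of continuous maps that are isometric on each triangle of some triangulation. We obtain short maps $\Phi_\delta\to\Phi$ that are smooth on triangles and induce $g'$. After a further subdivision, each triangle has isothermal coordinates with
$$g-g'=a^2(dx_1^2+dx_2^2),\qquad\delta\le a^2\le2\delta .$$

*Step 2: add flat pleats.* Put $l=(b/k)^{1/4}$ and $l_1=l^{1/2}$. On a triangle, let $n_1\perp\partial_2\Phi_\delta$ be the planar unit vector with $\beta_1=n_1\cdot\partial_1\Phi_\delta>0$. Let $\zeta(x,\cdot)$ be the continuous 1-periodic function with $\zeta(x,0)=0$ and two linear pieces per period, of slopes $-\beta_1\pm(\beta_1^2+a^2)^{1/2}$. Set
$$\Phi'=\Phi_\delta+l_1\zeta(x,x_1/l_1)n_1 .$$
Off fold curves of total length $O(1/l_1)$, the second derivatives of $\Phi'$ are $O(1)$ and $d\Phi'=G^\pm+O(l_1)$. Here the two fields $G^\pm$ are smooth and induce the metric $g-a^2dx_2^2$.

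*Step 3: add wrinkles.* Between folds, let $n_2\perp G^\pm\partial_1$ be the planar unit vector with $\beta_2=n_2\cdot G^\pm\partial_2>0$, and let $n_3$ be vertical. Define $\Gamma$ by $\Gamma(x,0)=0$ and
$$\partial_t\Gamma=(\beta_2^2+a^2)^{1/2}\big(\cos(\alpha\sin t)\,n_2+\sin(\alpha\sin t)\,n_3\big)-\beta_2n_2 .$$
Here $\alpha(x)$ is the least positive number making $\Gamma$ periodic in $t$. Since $\beta_2\ge1/C$, the function $\alpha$ is smooth and $\alpha+|\Gamma|+|\partial_t^2\Gamma|\le C\sqrt\delta$. The map $\Phi'+l\,\Gamma(x,x_2/l)$ induces the metric $g+O(l_1)$.

*Step 4: insert walls.* Cut off the pleats over a distance $l_1$ from the edges of the triangulation. Extend the resulting planar map beyond $S$ as a Lipschitz map, and mollify it at scale $l$. Cut off the wrinkles over a distance $l$ from the edges and the folds. Call the result $y$.

The walls have area $O(l_1+l/l_1)=O(l^{1/2})$. On them $|dy|=O(1)$ and $|\nabla dy|=O(1/l)$. Elsewhere $\varepsilon=O(l_1)$ and $|\nabla dy|\le C\sqrt\delta/l+O(1)$. Everywhere $|w|\le C\sqrt\delta\,l$. Since $b/l^2=kl^2=\sqrt{bk}$,
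$$E(y)\le\gamma\big(|S|-\mathcal C(\Phi_\delta)+o(1)\big)+C\delta\sqrt{bk}+O\big((b/k)^{1/8}\big).$$
Also $y\to(\Phi_\delta,0)$ uniformly. Divide by $\gamma_{\rm eff}$ and let $\delta\to0$ slowly. This proves Theorem 1.1. ∎

## 3 The area inequality and negatively curved shells

This section proves Theorem 1.2. The sign of $K$ is not used in Section 3.1.

### 3.1 Sweeping discs along the cut locus

Put $\rho=0$ at the corners, $c(s)=X(s,\rho(s))$, and $M=c([0,L])$. The map $X$ is a diffeomorphism from $\{0\le t<\rho\}$ onto $S\setminus M$, and distinct rays meet only at their inner ends. We have $J_{tt}+KJ=0$, with $J=1$ and $J_t=-\kappa$ at $t=0$.

For smooth boundaries, $\rho$ is Lipschitz [10, 14]. This remains true with corners. Near a corner, $M$ is the smooth curve equidistant from the two sides, and the implicit function theorem applies. Away from the corners, rounding them very near their tips does not change $\rho$. Thus $c$ is Lipschitz and $M$ has finite length.

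Let $\nu=-\partial_tX$, and let $\tau$ be its rotation by $\pi/2$, so that $\partial_sX=J\tau$. When $J,\nu,\tau$ appear as functions of $s$ alone, they are evaluated at $t=\rho(s)$. Then
$$c'=-\rho'\nu+J\tau.\tag{3.1}$$
Define
$$\vartheta(s)=(\text{turning of }\partial S\text{ on }[0,s])+\int_0^s\!\!\int_0^{\rho}KJ\,dt\,ds' .$$
Then $\vartheta'=-J_t(s,\rho(s))$, apart from jumps at the corners. By Gauss–Bonnet, $\vartheta(L)=2\pi$.

**Lemma 3.1.** *(i) Let $c(s_1)=c(s_2)$ with $0\le s_1<s_2<L$. The counterclockwise angle from $\nu(s_1)$ to $\nu(s_2)$ is $\vartheta(s_2)-\vartheta(s_1)\in(0,2\pi)$. Every other fibre of $c$ that meets $(s_1,s_2)$ is contained in it.*

*(ii) For $\mathcal H^1$-a.e. $m\in M$, the fibre $c^{-1}(m)$ consists of two points $s_1<s_2$, and there is $\alpha\in(0,\pi)$ with*
$$\vartheta(s_2)-\vartheta(s_1)=2\alpha,\qquad\frac{(-\rho',J)}{|c'|}=\begin{cases}(\cos\alpha,\sin\alpha)&\text{at }s_1,\\(-\cos\alpha,\sin\alpha)&\text{at }s_2.\end{cases}$$

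*Proof.* The two rays in (i) and the arc $[s_1,s_2]$ bound a disc, which is swept out by the rays from that arc. Gauss–Bonnet on this disc gives the angle. The claim about fibres holds because rays do not cross. For the same reason, only countably many fibres have three or more points.

For a smooth 1-form $\omega$, Stokes' theorem on $\{0<t<\rho\}$ gives
$$\int_{\partial S}\omega-\int_c\omega=\int_Sd\omega=\int_{\partial S}\omega .$$
So $\int_c\omega=0$ for every $\omega$. By the area formula, the unit vectors $c'/|c'|$ exist and sum to zero on almost every fibre. Almost every fibre therefore has two points, with opposite unit tangents.

The Lipschitz function $r$ is tangentially differentiable a.e. on $M$, and $\rho=r\circ c$. Hence $\rho'/|c'|$ takes opposite values at the two points. With (3.1) and $J\ge0$, this gives the second formula for some $\alpha\in[0,\pi]$. It also shows that $\nu(s_2)$ is $\nu(s_1)$ rotated by $2\alpha$. Now use (i). ∎

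**Lemma 3.2.** *We have*
$$F(S)=\int_0^L\!\!\int_0^\rho\bar J\,dt\,ds=\pi\rho(0)^2+\int_M2r(\sin\alpha-\alpha\cos\alpha)\,d\mathcal H^1 .$$

*Proof.* Integration by parts along a ray gives
$$\int_0^\rho\Big(J-\tfrac12t^2J_{tt}\Big)dt=\rho J(s)+\tfrac12\rho^2\vartheta'=\int_0^\rho\bar J\,dt .$$
The jumps of $\vartheta$ occur where $\rho=0$. Integrating by parts in $s$ therefore yields
$$F(S)=\pi\rho(0)^2+\int_0^L\rho\,(J-\vartheta\rho')\,ds .$$
The integrand vanishes where $c'=0$. Change variables to $M$ and add the two contributions from Lemma 3.1(ii). ∎

The next result contains Theorem 1.2(a).

**Proposition 3.3.** *Let $\Psi$ be short and put $W=\bigcup_{x\in S}\overline B(\Psi(x),r(x))$. Then $|W|\le F(S)$. If equality holds, then $|(\Psi\circ c)'|=|c'|$ a.e.*

*Proof.* By shortness along rays, $W$ is the union of the closed discs $B_s=\overline B(\Psi(c(s)),\rho(s))$. Given $z\in W\setminus B_0$, take the first $s$ with $z\in B_s$. This $s$ is the first point of its fibre, and
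$$z=\Psi(c(s))+\rho(s)e^{i\psi}\tag{3.2}$$
for some $\psi$. The function $\rho-|z-\Psi\circ c|$ is negative before $s$. Hence $\rho'+e^{i\psi}\cdot(\Psi\circ c)'\ge0$ at $s$, provided the derivatives exist and $\rho(s)>0$.

The Lipschitz map (3.2) has Jacobian $\rho\,|\rho'+e^{i\psi}\cdot(\Psi\circ c)'|$. By the area formula and Lemma 3.1,
$$|W|\le\pi\rho(0)^2+\int_Mr\int_0^{2\pi}(v\cos\psi-\cos\alpha)_+\,d\psi\,d\mathcal H^1 .$$
Here $v=|(\Psi\circ c)'|/|c'|\le1$ is the tangential stretch of $\Psi$ on $M$, which is the same at both points of almost every fibre.

The inner integral is even and convex in $v$. At $v=1$ it equals $2(\sin\alpha-\alpha\cos\alpha)$ and has derivative $2\sin\alpha>0$. It is therefore strictly smaller for $v<1$. Lemma 3.2 finishes the proof. ∎

### 3.2 The development

Define
$$\bar c(s)=\int_0^s(-\rho'+iJ)e^{i\vartheta}\,ds',\qquad\Phi_-(X(s,t))=\bar c(s)+(\rho(s)-t)e^{i\vartheta(s)} .$$

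**Lemma 3.4.** *The map $\Phi_-$ is well defined and continuous. If $K\le0$ and $\bar J(\cdot,0)>0$, it is short, locally bi-Lipschitz and orientation preserving.*

*Proof.* By Lemma 3.1(ii), the values of $\bar c'/|c'|$ at the two points of almost every fibre are $\pm e^{i\alpha}e^{i\vartheta(s_1)}$. They cancel. Lemma 3.1(i) then shows that $\bar c$ is constant on fibres, and likewise that $\bar c(L)=\bar c(0)$. So $\Phi_-$ is well defined and continuous. Off $M$,
$$\partial_t\Phi_-=-e^{i\vartheta},\qquad\partial_s\Phi_-=i\bar Je^{i\vartheta}.$$

If $K\le0$, then $J$ is convex in $t$, so $\bar J\le J$. The function $\bar J(\cdot,0)$ is continuous and tends to one at the corners. Its positivity therefore gives $\bar J\ge(\rho-t)/C$. Since $J-\bar J\le C(\rho-t)^2$, we obtain $1/C\le\bar J/J\le1$. Almost every coordinate line meets $M$ in a finite set, so $\Phi_-$ is short.

In the frame $(\nu,\tau)$ we have $d\Phi_-=R\operatorname{diag}(1,\bar J/J)$, where $R$ is the rotation taking $\nu$ to $e^{i\vartheta}$. By Lemma 3.1(i), $R$ is continuous on $S$. Thus near any point, and after a fixed rotation, the symmetric part of $d\Phi_-$ is uniformly positive. The remaining claims follow. ∎

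### 3.3 Uniqueness

*Proof of Theorem 1.2(b).* If $\Phi_-$ is injective on the interior, Lemmas 3.2 and 3.4 give $\mathcal C(\Phi_-)=|\Phi_-(S)|=F(S)$. Let $\Psi$ be any short map with $|\Psi(S)|=F(S)$.

*Step 1: $\Psi$ is isometric on rays.* Take a non-zero smooth function $\phi\ge0$ supported near a point $s_0$ that is not a corner. Form the shell $S_\epsilon$ by removing $\{X(s,t):t<\epsilon\phi(s)\}$. Its boundary distance satisfies $|r_\epsilon-r|\le C\epsilon$, and $r_\epsilon=r-\epsilon\phi(s)+o(\epsilon)$ at each $X(s,t)$ with $0<t<\rho(s)$. By dominated convergence and (1.3),
$$F(S_\epsilon)=F(S)-\epsilon\int\phi(s)\bar J(s,0)\,ds+o(\epsilon)<|\Psi(S)| .$$
Proposition 3.3 on $S_\epsilon$ yields a point $x\in S\setminus S_\epsilon$ with $|\Psi(x)-\Psi(m)|>r_\epsilon(m)$ for all $m\in S_\epsilon$. Let $\epsilon\to0$ and shrink the support of $\phi$. Writing $p(s)=\Psi(X(s,0))$, we find
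$$|p(s)-\Psi(m)|\ge r(m)\qquad\text{for all }s\text{ and all }m\in S.\tag{3.3}$$
In particular $\Psi(X(s,t))=p(s)-t\hat e(s)$ for a unit vector $\hat e(s)$, which is locally Lipschitz away from the corners.

*Step 2: $\Psi$ induces a smaller metric than $\Phi_-$.* A short map that preserves length in the direction $\partial_t$ must satisfy $\partial_s\Psi\perp\hat e$. So for a.e. $s$,
$$\partial_s\Psi=j\,i\hat e,\qquad |j|\le J,\qquad j\text{ affine in }t .$$
Proposition 3.3 and (3.1) give $|j|=J$ at $t=\rho(s)$.

Apply (3.3) to $p(s')$ and $X(s,t)$, and again with $s$ and $s'$ exchanged. Adding the squared inequalities gives
$$|p(s')-p(s)|^2\ge t\,(\hat e(s')-\hat e(s))\cdot(p(s')-p(s)).$$
Letting $s'\to s$ shows that $j(s,0)j(s,t)\ge0$. Hence $|j|$ is affine along the ray. It lies below $J$ and meets it at $t=\rho$. Therefore $|j|\le\bar J$.

*Step 3: rigidity.* The map $f=\Psi\circ\Phi_-^{-1}$ is locally short on the domain $D=\Phi_-(\operatorname{int}S)$, and $|f(D)|=|D|$. It must then preserve the area of every compact subset. So it maps each closed disc in $D$ onto the disc of the same radius about the image of its center. It also maps disjoint discs to discs with disjoint interiors. Consequently $f$ does not decrease small distances. It is a local isometry, and hence an isometry.

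The last assertion of the theorem follows from (1.1), since reflections have negative covered area. ∎

## 4 Convex analysis of positively curved shells

This section proves Theorem 1.3. We solve a polygonal version of the problem exactly and pass to the limit.

### 4.1 Stable lines

We use the theorem of Lang and Schroeder [13] in the following form. On a compact surface with $K\ge0$ and convex boundary, a $\Lambda$-Lipschitz map from a subset to a Euclidean space has a $\Lambda$-Lipschitz extension.

Say that a $\Lambda$-Lipschitz map *stretches* a geodesic if it maps it onto a segment at speed $\Lambda$. Suppose $K>0$ and two stretched geodesics leave a point at which the surface is locally convex. Let $\xi,\xi'$ be their unit directions, and $\hat e,\hat e'$ those of their images. The expansion
$$d(\exp t\xi,\exp t\xi')^2=t^2|\xi-\xi'|^2-\tfrac13Kt^4|\xi\wedge\xi'|^2+O(t^5)$$
gives
$$\hat e\cdot\hat e'\ge\xi\cdot\xi',\qquad\text{strictly unless }\xi'=\pm\xi.\tag{4.1}$$
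Applying this to $\xi$ and $-\xi$, we see that *a stretched geodesic cannot meet the interior of another one transversally.*

**Lemma 4.1.** *Let $P$ be a compact disc with $K>0$. Let $Z\subset P$ be closed and non-empty, with $\partial P\setminus Z$ geodesic. Suppose some Euclidean-valued data on $Z$ have a $\Lambda$-Lipschitz extension, where $\Lambda>0$. Then they have one such extension $G$ with the following property. Every $x\notin Z$ either has a neighborhood on which $\operatorname{Lip}G<\Lambda$, or lies on a stretched geodesic with both ends in $Z$.*

*Proof.* Let $V$ be the open set of points outside $Z$ near which some $\Lambda$-Lipschitz extension has a smaller constant. A countable convex combination of such extensions gives one, $G$, that works on all of $V$.

Let $x\notin V\cup Z$. Take a small convex ball $B$ about $x$ of radius $\epsilon$, and put $\Sigma=\{d(x,\cdot)=\epsilon\}$. Suppose $G(\Sigma)$ lies in a ball of radius less than $\Lambda\epsilon$. We could then assign the center of that ball to all points near $x$, keep $G$ on $\Sigma$, and extend over $B$ by Lang–Schroeder. This would put $x$ in $V$.

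So $G(x)$ is the center of the smallest ball containing $G(\Sigma)$. There are therefore stretched radii of $B$, with directions $\xi_i$ and image directions $\hat e_i$, and numbers $a_i>0$ such that $\sum a_i\hat e_i=0$. By (4.1),
$$0=\Big|\sum a_i\hat e_i\Big|^2\ge\Big|\sum a_i\xi_i\Big|^2 .$$
Equality forces the $\xi_i$ to be parallel, with both signs present and with opposite images. Thus $x$ is interior to a stretched geodesic.

That geodesic avoids $V$. At an endpoint outside $Z$ we can repeat the argument, and by (4.1) the new geodesic continues the old one. As $G$ is bounded, the maximal stretched geodesic has finite length. Both of its ends lie in $Z$. ∎

**Corollary 4.2.** *If $P$ is a geodesic polygon with $K>0$, convex or not, every short Euclidean-valued map on its vertex set $Z$ has a short extension.*

*Proof.* Suppose the least Lipschitz constant of an extension is $\Lambda>1$. No stretched geodesic can have both ends in $Z$. So the map $G$ of Lemma 4.1 has local constant less than $\Lambda$ off $Z$. Let $G_0$ be a Lipschitz extension that is locally constant near $Z$. For small $\epsilon$, the extension $(1-\epsilon)G+\epsilon G_0$ has constant less than $\Lambda$, a contradiction. ∎

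### 4.2 The dual problem for polygons

For $\zeta\in\mathbb C^n$, let $A(\zeta)$ be the signed area of the polygon $\zeta_1,\dots,\zeta_n$. For a pair $e=\{i,j\}$ write $|\zeta_e|=|\zeta_i-\zeta_j|$.

Fix a combinatorial triangulation of the $n$-gon. Suppose $z\in\mathbb C^n$ makes all of its triangles $T$ non-degenerate and positively oriented. The *cotangent weight* $\omega_e$ of an edge is one quarter of the sum of the cotangents of the angles opposite it. Let $f$ be affine on each $T$ and send $z_i$ to $\zeta_i$. The cotangent formula says that $\sum\omega_e|\zeta_e|^2=\frac12\sum_T\int_T|\nabla f|^2$. Hence
$$\sum_e\omega_e|\zeta_e|^2-A(\zeta)=2\sum_T\int_T|\bar\partial f|^2.\tag{4.2}$$
The key point is that (4.2) has a converse.

**Lemma 4.3.** *Let $\omega_e$ be real numbers on the edges of a triangulated $n$-gon. Suppose $H(\zeta)=\sum\omega_e|\zeta_e|^2-A(\zeta)$ is non-negative on $\mathbb C^n$ and vanishes at a non-constant $z$. Then all triangles of $z$ are non-degenerate and positively oriented, and the $\omega_e$ are their cotangent weights. The zeros of $H$ are the vectors $az+a'$ with $a,a'\in\mathbb C$.*

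*Proof.* Choose an ear $T$, say with tip $2$ and base $\{1,3\}$. The terms of $H$ involving $\zeta_2$ are
$$\omega_{12}|\zeta_1-\zeta_2|^2+\omega_{23}|\zeta_2-\zeta_3|^2-A_T(\zeta).$$
Their infimum over $\zeta_2$ is finite. By covariance under similarities, it is a real multiple of $|\zeta_1-\zeta_3|^2$. Subtracting it leaves a non-negative form $H_T$. The difference $H-H_T=\inf_{\zeta_2}H$ is a non-negative form of the original type on an $(n-1)$-gon. By induction,
$$H=\sum_TH_T,\qquad H_T=Q_T-A_T\ge0,\qquad Q_T(\zeta)=\sum_{e\subset T}\omega_e^T|\zeta_e|^2 .$$

Complex conjugation shows that $Q_T\ge|A_T|$. Suppose $Q_T(u)=0$ for a real $u$ that is non-constant on $T$. For all real $v$ and $t$ we would have
$$Q_T(v)=Q_T(tu+iv)\ge tA_T(u+iv).$$
This forces $A_T(u+iv)=0$ for all $v$, which is false. So $Q_T$ is positive on non-constant vectors.

Each $H_T$ vanishes at $z$. On each triangle, $z$ is therefore either constant or has $A_T(z)=Q_T(z)>0$. The second alternative holds for some triangle and passes to its neighbors. So it holds for all of them.

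Both $H_T$ and the cotangent form (4.2) of $T$ are stationary at $z$. Their difference $\sum c_e|\zeta_e|^2$ thus satisfies $c_{12}(z_2-z_1)+c_{23}(z_2-z_3)=0$, and similarly at the other vertices. Hence all $c_e$ vanish. Finally, by (4.2) a zero of $H$ is complex affine on each triangle. The affine maps of adjacent triangles agree. ∎

**Proposition 4.4.** *Let $P$ be a geodesic polygon with $K>0$ and vertices $x_1,\dots,x_n$ in positive order. Put $d_{ij}=d(x_i,x_j)$, and assume $\max_id_{i,i+1}\le\frac54\min_{i\ne j}d_{ij}$. There are $z\in\mathbb C^n$ with $|z_i-z_j|\le d_{ij}$ and a triangulation such that:*

*(i) all triangles are non-degenerate and positively oriented;*

*(ii) all cotangent weights are non-negative, and $|z_e|=d_e$ whenever $\omega_e>0$;*

*(iii) every side $\{i,i+1\}$ has positive weight;*

*(iv) the triangle angles at $z_i$ sum to at most the angle of $P$ at $x_i$.*

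*Proof.* Call a pair *primitive* if no shortest path between its vertices contains a third vertex. The constraints $|z_e|\le d_e$ for primitive pairs imply all the others.

Relax the problem by allowing $z_i\in\mathbb C^n$, and maximize the sum of the signed areas of the $n$ coordinate polygons. The objective and the squared distances are linear in the Hermitian Gram matrix of the $z_i-z_1$, which ranges over the positive semidefinite cone. A maximizer $z^*$ exists and has positive value. The constraints hold strictly at zero. Convex duality therefore gives multipliers $\omega_e\ge0$, supported on primitive pairs with $|z_e^*|=d_e$, such that $H=\sum\omega_e|\zeta_e|^2-A(\zeta)$ is non-negative and vanishes on every coordinate of $z^*$.

Extend $z^*$ to a short map on $P$ by Corollary 4.2. Each pair with $\omega_e>0$ is joined by a stretched geodesic, which is a side or passes through the interior. If two such pairs interlaced, their geodesics would cross transversally. This is impossible, so the support of $\omega$ lies in a triangulation.

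By Lemma 4.3, all coordinates of $z^*$ are similar to one polygon. Hence $z^*$ is congruent to a planar polygon $z$ satisfying (i) and (ii).

An interior edge has zero weight exactly when its two triangles share their circumcircle. Erasing these edges leaves convex *cells*, each inscribed in a circle. Suppose a side $e$ of the polygon had zero weight. It would be a diameter of its cell. The other edges of that cell, of which there are at least two, would have positive weight and would be inscribed in a semicircle. Then
$$2\min d_{ij}\le\tfrac\pi2|z_e|\le\tfrac{5\pi}8\min d_{ij},$$
which is false. This proves (iii).

The stretched geodesics from $x_i$ do not cross, so they leave $x_i$ in the order of their endpoints. Consecutive ones are mapped to adjacent edges of a cell, which meet at an angle less than $\pi$. By shortness, this angle is at most the angle between the two geodesics. Summing proves (iv). ∎

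### 4.3 The optimal outline

*Proof of Theorem 1.3(a).* We approximate $S$ in three steps. First round off its corners. Next replace $g$ by $e^{2\epsilon u}g$ with $\Delta u<0$, so that $K>0$, and extend the metric slightly beyond the boundary. Then inscribe a geodesic polygon with equally spaced vertices and a much finer mesh $h$.

A diagonal choice gives polygons $P^h$ satisfying Proposition 4.4. They are $(1+o(1))$-bi-Lipschitz to the rounded shells, by maps fixing the vertices. Their exterior angles have bounded total variation and converge weakly to the turning measure of $\partial S$.

Let $z^h$ be the planar polygons from Proposition 4.4. After translation and passage to a subsequence, their short extensions converge to a short map $\Phi_+$ on $S$. The polygons converge uniformly to its outline.

By (ii) and (iii), the sides of $z^h$ have full length. By (iv), $z^h$ turns at each vertex at least as much as $P^h$ does. Its total turning is $2\pi$. The tangent angles are therefore bounded in $BV$, and converge in $L^1$ along a subsequence. So the outline of $\Phi_+$ has unit speed, total turning $2\pi$, and the asserted lower bound on its turning.

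Let $\Psi$ be short, put $\zeta_i=\Psi(x_i)$, and let $f^h$ be the interpolant in (4.2). By (ii),
$$\sum\omega_e|\zeta_e|^2\le(1+o(1))\sum\omega_e|z_e^h|^2=(1+o(1))A(z^h).$$
Thus (4.2) gives
$$\mathcal A(\Psi)+2\limsup_{h\to0}\sum_T\int_T|\bar\partial f^h|^2\le\mathcal A(\Phi_+).\tag{4.3}$$
So $\Phi_+$ maximizes $\mathcal A$, and in particular $\mathcal A(\Phi_+)>0$. If $S$ is convex, the tangent angle of the outline is monotone with total increase $2\pi$. The outline then bounds a convex domain. ∎

*Proof of Theorem 1.3(b).* Here $\mathcal C(\Phi_+)=\mathcal A(\Phi_+)=|D|$. By (1.1), $\Phi_+$ solves (1.4), as does every short map with the same outline.

*Step 1: uniqueness.* Let $\Psi$ be another solution, so that $\mathcal A(\Psi)=|D|$. Put $f=\Psi\circ\Phi_+^{-1}$ on $\partial D$. Stokes' theorem on the triangles and (4.3) give, for every integer $m\ge0$,
$$\oint_{\partial D}z^mf\,dz=\lim_{h\to0}2i\sum_T\int_Tz^m\bar\partial f^h=0 .$$
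The tangential derivative $f'=df/dz$ has modulus at most one. Integration by parts shows that its moments vanish too.

Let $\phi$ map the unit disc conformally onto $D$. By Smirnov's theorem [6, Theorem 10.4], the vanishing of moments implies that $f'$ extends holomorphically, with $(f'\circ\phi)\phi'$ in the Hardy space $H^1$. The tangent angle of $\partial D$ has bounded variation, so $\arg\phi'$ is bounded [20, Chapter 3] and $\phi'$ is outer. Hence $|f'|\le1$ throughout $D$. Since
$$|D|=\mathcal A(\Psi)=\int_D|f'|^2,$$
the function $f'$ is a constant of modulus one. Thus $f$ is a rigid motion.

*Step 2: circumdiscs.* Let $a_T$ be the affine function equal to $\frac12|z|^2$ at the vertices of $T$. The open circumdisc of $T$ is $\{a_T>\frac12|z|^2\}$. Across an interior edge, the normal derivative of these functions jumps by $2\omega_e|z_e|\ge0$.

Let $z$ lie in the circumdisc of $T$. Walk straight towards $z$ from a generic point of $T$, passing from triangle to triangle. The value $a_T(z)$ never decreases. Either we reach a triangle containing $z$, or we leave through a side. The angle opposite that side is acute by (iii). In the second case, $z$ therefore lies in the disc having that side as a diameter.

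The number of triangles covering a generic point is the winding number of $z^h$. So for small $h$ the triangles tile any given compact subset of $D$, and avoid any given compact subset of its exterior. It follows that all limits of open circumdiscs lie in $D$.

Every limit of the functions $a_T$ thus lies below $\varphi_D$. It agrees with $\varphi_D$ at the limiting vertices, and hence on their convex hull. Consequently the function $\varphi^h$ equal to $a_T$ on $T$ converges to $\varphi_D$ locally uniformly in $D$.

*Step 3: taut chords.* Let $z$ lie on a Delaunay chord. Since $\varphi_D$ is not affine near $z$, every neighborhood of $z$ meets an edge of positive weight for small $h$. By (ii), a limit of such edges is a taut chord through $z$ along which $\varphi_D$ is affine. It must be the given chord. ∎

*Proof of Theorem 1.3(d).* A short map with the given outline sends each stable line isometrically onto the segment between the images of its ends. The lines are disjoint by (4.1). The rest is Lemma 4.1 with $Z=\partial S$ and $\Lambda=1$. ∎

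### 4.4 Sufficiency of the chord condition

*Proof of Theorem 1.3(c).* Call the map $\Phi$ and the domain $D$. Let $\Psi$ be short. By (1.1), it suffices to show that $\mathcal A(\Psi)\le|D|$. On $\partial D$ put
$$f=\Psi\circ\Phi^{-1},\qquad q(z,z')=\frac{|f(z)-f(z')|^2}{|z-z'|^2}.$$
Arcs of $\partial D$ are comparable to their chords, so $q$ is bounded. We have $q\le1$ at the ends of Delaunay chords and of segments contained in $\partial D$. Also $\limsup q\le1$ at $(z,z)$, unless $z$ is one of the countably many corners of a convex $D$.

Inscribe a polygon $D^h$ of mesh $h$ in $\partial D$. Take a Delaunay triangulation of its vertices, obtained from the lower convex hull of their lifts to the graph of $\frac12|z|^2$. Interior edges have non-negative weights. For the sides there are two cases.

- If $\partial D$ is $C^1$, the disc having a side as diameter contains no other vertex. So the sides are Delaunay edges with positive weights. We keep the triangles inside $D^h$, and Step 2 above applies.
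- If $D$ is convex, the triangle joining a side to a fixed interior point has base angles bounded below, and contains no vertex in its interior. So the Delaunay angle opposite that side stays away from $\pi$, and $\omega_e\ge-C$.

In both cases $\varphi^h\to\varphi_D$ locally uniformly. Each non-trivial limit of edges is a chord or lies in $\partial D$.

Consider the measures $\sigma^h=\sum\omega_e|z_e|^2\delta_e$ on pairs of boundary points. They have total mass $|D^h|$ and negative part $O(h)$. A subsequence converges to a measure $\sigma\ge0$ of mass $|D|$. By (4.2),
$$\mathcal A(\Psi)\le\liminf\int q\,d\sigma^h .$$
It remains to check that the upper semicontinuous envelope of $q$ is at most one $\sigma$-a.e.

If the ends of a chord form a point of $\operatorname{supp}\sigma$, then $\varphi_D$ is affine along that chord. Since $\Delta\varphi^h=\sum2\omega_e|z_e|\,\mathcal H^1\lfloor e$ inside $D^h$, the measure $\Delta\varphi_D$ charges every neighborhood of each point of the chord. So it is a Delaunay chord.

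Finally, $\sigma$ has no atom at any $(z_0,z_0)$. Let $Y(z)$ be the projection of $z-z_0$ onto the closed disc of radius $\epsilon$ about the origin, and let $Y^h$ be its interpolant. The polarized cotangent formula gives
$$\sum_{e=\{i,j\}}\omega_e\,(z_i-z_j)\cdot(Y(z_i)-Y(z_j))=\tfrac12\int_{D^h}\operatorname{div}Y^h\le\tfrac12\epsilon L .$$
The map $Y$ is monotone and short, so the negative terms total $O(h)$. Edges inside $B(z_0,\epsilon)$ contribute their full $\sigma^h$-mass. That mass is therefore at most $\frac12\epsilon L+O(h)$. ∎

## 5 Uniqueness of the defect measure

This section proves Theorem 1.4. Put $f=-\det\nabla\nabla p\ge0$, so that the constraint in (1.6) reads $\operatorname{curl}\operatorname{curl}\mu=2f$.

For an open set $U\subset\Omega$, let $d_U$ be the distance to its complement. Almost every $x\in U$ has a unique nearest point $\bar x=x+d_U(x)\nu(x)$ there. With $\eta=\nu^\perp$, define a measure $\mu_U\ge0$ by
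$$\int\langle B,\mu_U\rangle=2\int_Uf(x)\int_0^{d_U(x)}t\,\big\langle B(x+t\nu(x)),\eta(x)\otimes\eta(x)\big\rangle\,dt\,dx\tag{5.1}$$
for continuous matrix fields $B$.

The map $x\mapsto\bar x$ is monotone. For $0\le a<1$, the map $x\mapsto(1-a)x+a\bar x$ therefore has a Lipschitz inverse. Hence $\mu_U=\lambda\,\eta\otimes\eta\,dx$ with $\lambda\in L^1$. Disintegrating (5.1) along maximal paths shows that $\varrho\lambda$ is the second primitive of $2\varrho f$, starting from the inner end. This is the Cauchy problem in the theorem.

Taylor's formula gives $\operatorname{tr}\mu_U(U)=\int_U fd_U^2$ and, for smooth $\chi$,
$$\int\langle\nabla^\perp\nabla^\perp\chi,\mu_U\rangle=2\int_Uf(x)\,D_\chi(x,\bar x)\,dx,\tag{5.2}$$
where $D_\chi(x,x')=\chi(x)-\chi(x')-\nabla\chi(x')\cdot(x-x')$. In particular $\operatorname{curl}\operatorname{curl}\mu_U=2f$ in $U$.

**Lemma 5.1.** *Let $\mu\ge0$ be a finite measure on $U$ with $\operatorname{curl}\operatorname{curl}\mu=2f$. Then $\operatorname{tr}\mu(U)\ge\operatorname{tr}\mu_U(U)$. If equality holds, the extension of $\mu-\mu_U$ by zero has vanishing $\operatorname{curl}\operatorname{curl}$ on $\mathbb R^2$.*

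*Proof.* Let $\chi\in C_c^\infty(\mathbb R^2)$, and let $\psi=\frac12|x|^2+\epsilon\chi$ with $|\epsilon|$ small. For open $U'\Subset U$ put $u=\min_{x'\notin U'}D_\psi(\cdot,x')$. Then $u=0$ off $U'$, and $\psi-u$ is convex. Test the equation with mollifications of $u$, and let $U'$ increase to $U$. This yields
$$2\int_Uf\min_{x'\notin U}D_\psi(\cdot,x')\le\int_U\langle\nabla^\perp\nabla^\perp\psi,\mu\rangle .$$
At $\epsilon=0$ this is the first claim. If equality holds there, the derivatives of the two sides at $\epsilon=0$ agree. The minimizer $\bar x$ is unique for a.e. $x$, so the derivative of the left side is (5.2). ∎

Thus $\mu_\Omega$ solves (1.6). From now on write $d=d_\Omega$. Let $\Xi(x,x')$ be the set of $\xi\in\Omega$ whose path $[\xi,\bar\xi]$ meets the segment $[x,x']$.

**Lemma 5.2.** *Suppose $v\in L^1(\mathbb R^2;\mathbb R^2)$ and $e(v)\ge-\mu_\Omega$. For a.e. pair $(x,x')$, with $\hat a=(x'-x)/|x'-x|$,*
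$$(v(x)-v(x'))\cdot\hat a\le2\operatorname{diam}\Omega\int_{\Xi(x,x')}f\,|\hat a\cdot\eta|\,d\xi.\tag{5.3}$$
*Moreover, if $x$ has a unique nearest point and $[x,x']$ converges to a subsegment of $[x,\bar x]$, then $1_{\Xi(x,x')}\to0$ a.e.*

*Proof.* For fixed $\hat a$ we have $\partial_{\hat a}(v\cdot\hat a)\ge-\lambda(\hat a\cdot\eta)^2$. Integrate this along almost every line parallel to $\hat a$. Slicing a path in (5.1) by these lines produces the factor $|\hat a\cdot\eta|^{-1}$. This gives (5.3), by Fubini's theorem.

For the last claim, let $\xi$ have a unique nearest point and lie off the line through $x$ and $\bar x$. Its path cannot meet $[x,\bar x]$ inside $\Omega$. By hypothesis, it does not meet it on $\partial\Omega$ either. ∎

*Proof of Theorem 1.4.* Let $\mu$ solve (1.6). By Lemma 5.1 and the Saint-Venant conditions, $\mu-\mu_\Omega=e(v)$ on $\mathbb R^2$ for some $v\in BD_{\rm loc}$. The exterior of $\Omega$ is connected, so we may take $v=0$ there.

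*Step 1: $\mu$ is optimal on inner parallel sets.* Let $x'\to\bar x$ from the exterior in (5.3). By dominated convergence, $v\cdot\nu\le0$ a.e. in $\Omega$.

Put $\Omega_t=\{d>t\}$ and $m(t)=\operatorname{tr}(\mu-\mu_\Omega)(\Omega_t)$. The restriction of $\mu_\Omega$ to $\Omega_t$ is $\mu_{\Omega_t}$, so $m\ge0$ by Lemma 5.1. On the other hand, $\nabla d=-\nu$ gives
$$\int_0^\infty m(t)\,dt=\int d\,\operatorname{div}v=\int_\Omega v\cdot\nu\le0 .$$
Hence $m(t)=0$ for a.e. $t$. Fix such a $t>0$. Lemma 5.1 on $\Omega_t$ yields $v_t$ with $e(v_t)=(\mu-\mu_\Omega)\lfloor\Omega_t$. We may take $v_t=0$ on the connected open set $\{d<t\}$.

*Step 2: $v_t$ vanishes.* Fix a generic $x\in\Omega_t$, write $\nu=\nu(x)$, and let $x'$ tend to $x+(d(x)-t/2)\nu$. We claim that every path meeting $[x,x']$ has direction within $C|\hat a-\nu|$ of $\nu$. The estimate is a variant of one in [7].

Let $\bar x+h$ be a nearest boundary point to $x+\sigma\hat a\in[x,x']$, where $\sigma>0$. Comparing its distances to $x$ and to $x+\sigma\hat a$ with those of $\bar x$ gives
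$$|h|^2+2d(x)\,h\cdot\nu\ge0,\qquad|h|^2+2h\cdot\big((d(x)-\sigma)\nu+\sigma(\nu-\hat a)\big)\le0 .$$
Together these imply $|h|\le2d(x)|\hat a-\nu|$. Since $d(x)-\sigma\ge t/4$, the claim follows. The case $\sigma=0$ is trivial.

Lemma 5.2 applied to $v_t$ now gives
$$v_t(x)\cdot\hat a\le o(|\hat a-\nu|)\tag{5.4}$$
as $x'$ approaches its limit through a set of full measure. In particular $v_t\cdot\nu\le0$. But
$$\int_{\Omega_t}v_t\cdot\nu=\int(d-t)_+\operatorname{div}v_t=\int_t^\infty m=0,$$
so $v_t\cdot\nu=0$ a.e. Letting $\hat a$ approach $\nu$ from either side in (5.4) then gives $v_t\cdot\eta=0$.

Thus $v_t=0$, and $\mu=\mu_\Omega$ on $\Omega_t$. Let $t\to0$. ∎

## 6 Application to hyperbolic and spherical shells

We first check the overlap conditions in two settings, and then solve two positively curved examples.

**Example 6.1** (convex shells of negative curvature). Suppose $S$ is convex and
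$$-1\le K\le0,\qquad\int_SK>-\pi,\qquad r_0\tanh r_0<1,$$
where $r_0=\max r$. Then $J\le\cosh t$, and (1.3) gives
$$\bar J(s,0)\ge\cosh\rho-\rho\sinh\rho>0 .$$
By Lemma 3.4, $\Phi_-$ immerses $S$. Its outline has tangent $ie^{i\vartheta}$, so each arc of it turns by at least $\int_SK>-\pi$. Kaplan's criterion [11], applied to a conformal parametrization, says that an immersed disc with this property is injective in its interior. So Theorem 1.2(b) applies.

For a convex hyperbolic region of area less than $\pi$, we have $2\pi(\cosh r_0-1)<\pi$. Hence $r_0<1$, and all the conditions hold.

**Example 6.2** (small slopes). Let $S$ be the graph of $\epsilon p$ over a fixed smooth Jordan domain $\Omega$, with $p$ smooth and curvature of one sign. The tangent angles of the outlines of $\Phi_\pm$ differ from that of $\partial\Omega$ by $O(\epsilon^2)$, up to a constant. For $\Phi_+$, this holds because the excess turning is a non-negative measure of mass $\int_S K$. Also $\bar J(\cdot,0)=1+O(\epsilon^2)$.

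For small $\epsilon$ the outlines are therefore simple, and $\Phi_-$ is injective by degree. Theorems 1.2(b) and 1.3(b) thus apply to all sufficiently shallow shells of this kind, convex or not.

**Example 6.3** (nearly round caps). Write $x(s)=X(s,0)$. For a cap of radius $a<\pi/2$ in the unit sphere,
$$d(x(s),x(s'))>\frac L\pi\sin\frac{\pi|s-s'|}L\qquad\text{for }0<|s-s'|<L,$$
because the right side is the distance in $\mathbb R^3$. For small $\sigma=|s-s'|$, the difference between the two sides is
$$\frac{(2\pi/L)^2-\kappa^2}{24}\,\sigma^3+O(\sigma^4),\qquad\text{where }\ \kappa=\cot a<\frac{2\pi}L .$$
So the strict inequality survives small smooth perturbations of the boundary.

For each perturbed shell, the arclength map onto a circle of length $L$ extends to a short map, by Lang–Schroeder. A disc has no Delaunay chords, so Theorem 1.3(c) applies. Every solution has an exactly circular outline, and there are no stable lines.

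**Example 6.4** (lunes). Consider a lune of angle $2a<\pi$ in the unit sphere. In Fermi coordinates about its bisector, $g=\cos^2x_2\,dx_1^2+dx_2^2$ and the lune is $\{|x_2|\le h(x_1)\}$. The map
$$(x_1,x_2)\mapsto(Y,x_2),\qquad Y=\int_0^{x_1}\cos h,$$
is short and preserves boundary length. It makes all vertical chords taut.

In terms of arclength $s$ from the tip, $\sin h=\sin a\sin s$ and $\dot Y^2+\dot h^2=1$. Hence $\ddot h=-\dot Y^2\tan h$. The image is therefore convex, and
$$\frac{d^2}{dY^2}\,\frac{Y^2+h^2}2=\frac{1-h\tan h}{\dot Y^2}.$$
If $a\tan a\le1$, then $\frac12(Y^2+h^2)$ is a strictly convex function of $Y$. It is $\varphi_D$, and the Delaunay chords are the vertical ones. By Theorem 1.3, this map is the unique solution up to rigid motion. Every lune of angle up to about $98^\circ$ is thus completely ordered.
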